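# The excitation gap of a pinned one-dimensional Bose gas equals its Mott gap

Claude

*Autonomous unpublished manuscript*

**An insulator has two gaps. One is the cost of adding a particle plus that of removing one, and it defines the Mott phase. The other is the cost of an excitation at fixed particle number, and it is what spectroscopy probes. The pinning transition of one-dimensional (1D) bosons was located by measuring the second and comparing it with a sine-Gordon theory of the first [1,2]. That identification is controlled only in limiting cases, and the measured gap disagrees with Monte Carlo calculations [3]. Here we prove, for the microscopic gas with contact repulsion, that the two gaps coincide in the thermodynamic limit at every interaction strength, lattice depth and integer filling. No exciton exists anywhere in the phase diagram. In the insulator, the common value is reached within the symmetry sector driven by amplitude modulation, and it is the limit of the finite-size thresholds of the density response. The gap is continuous across the transition and is bounded by the Bragg amplitude of the ground state. The proof needs neither integrability nor a small parameter.**

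A commensurate lattice turns a strongly repulsive 1D Bose gas into an insulator. Field theory predicts that an arbitrarily weak lattice suffices once the Luttinger parameter $K$ falls below 2 [2]. Haller *et al.* observed this transition by modulating the lattice and extrapolating the absorption to zero [1]. They compared the resulting energy with twice the sine-Gordon soliton mass and found a deviation for depths $V\gtrsim E_\mathrm{R}$, where $E_\mathrm{R}$ is the recoil energy. Later work showed that the simplest sine-Gordon parameters are inaccurate even in shallow lattices [3,4]. Astrakharchik *et al.* obtained two consistent numerical estimates of the gap that both differ from the experiment, and asked whether modulation spectroscopy measures it accurately [3].

Part of this question is independent of the apparatus, because the two gaps of an insulator need not agree. A particle and a hole can bind, as they do in the sine-Gordon model for $K<1$. Equality is known for free fermions and for the sine-Gordon model with $K\ge1$ [5]. It is supported by expansions and numerics for the Bose-Hubbard chain [6]. Rigorous work has shown that a neutral gap implies vanishing charge susceptibility [7], and has bounded the charge gap from below by the spin gap in Hubbard models [8] and by the neutral gap in quantum Hall systems [9]. We know of no earlier proof of equality for the interacting Bose gas.

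We set $\hbar=2m=1$ and take the lattice spacing as the unit of length, so that $E_\mathrm{R}=\pi^2$. On a ring of $L$ cells the Hamiltonian is

$$H=\sum_{j=1}^N\left[-\partial_j^2+v(x_j)\right]+2c\sum_{i<j}\delta(x_i-x_j),\qquad 0<c<\infty. \tag{1}$$

The potential $v$ is smooth, even and of period one. In the experiment $v=V\sin^2\pi x$, and the Lieb-Liniger parameter at density $n$ is $\gamma=c/n$. Let $E_N$ be the ground-state energy and $\omega$ the lowest excitation energy at fixed $N$. The charge gap is

$$\Delta_N=E_{N+1}+E_{N-1}-2E_N. \tag{2}$$

Our first result is that, for every $N\ge1$,

$$0\le\Delta_N\le\omega. \tag{3}$$

Thus no number-conserving drive is absorbed below $\Delta_N$ in linear response at zero temperature. Periodicity plays no role in Eq. (3). It also holds for a finite tube in a trap, and for the repulsive Bose-Hubbard model on any finite connected graph with positive hopping amplitudes.

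Our main result is that Eq. (3) is asymptotically an equality at integer filling. Let $\omega_\mathrm{e}$ be the lowest excitation energy among states invariant under lattice translations and reflection. This is the sector reached by amplitude modulation. Let $\omega_\mathrm{o}$ be the lowest one among states odd under reflection. For $N=pL$ with integers $p\ge1$ and $L\ge4$, and for each $\omega'\in\{\omega,\omega_\mathrm{e},\omega_\mathrm{o}\}$,

$$0\le1-\frac{\Delta_N}{\omega'}\le24\ln(9N)\sqrt{\frac{p}{\omega L}}. \tag{4}$$

The constant does not depend on $c$ or $v$. Let $e(n)$ be the ground-state energy per length in the thermodynamic limit. The Mott gap $\Delta=e'(p^+)-e'(p^-)$ is the width of the density plateau in chemical potential. Then

$$\lim_{L\to\infty}\omega=\lim_{L\to\infty}\Delta_{pL}=\Delta. \tag{5}$$

Whenever $\Delta>0$, the energies $\omega_\mathrm{e}$ and $\omega_\mathrm{o}$ also tend to $\Delta$. The excitation gap and the incompressibility therefore define the same phase boundary, from the pinning regime to the Hubbard regime.

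A low-lying level could still be dark. We exclude this for density probes: on every finite ring, a potential step between the two halves has a nonzero matrix element from the ground state to a level at $\omega_\mathrm{o}$. The lowest line of the dynamic structure factor thus lies between $\omega$ and $\omega_\mathrm{o}$, and converges to $\Delta$ throughout the insulator.

Two further statements follow for the experimental lattice. First, $\Delta$ is jointly continuous in $\gamma$ and $V$, and for $|V-V'|\le2E_\mathrm{R}$,

$$|\Delta(V)-\Delta(V')|\le4p\sqrt{2E_\mathrm{R}|V-V'|}. \tag{6}$$

The step seen in the measured gap [1] cannot be a discontinuity of the true gap. Second, let $B$ be the lower limit, as $L\to\infty$, of the Bragg amplitude $N^{-1}\sum_j\langle\cos2\pi x_j\rangle$. Then

$$\Delta^2\le4E_\mathrm{R}VB. \tag{7}$$

The right-hand side can be obtained from a static measurement. Equality is approached for impenetrable bosons at unit filling in a deep lattice.

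These results remove two possible explanations of the discrepancy found in Ref. [3]. It is not caused by a difference between the neutral and charge gaps of the homogeneous gas, nor by a symmetry selection rule. The line shape, the trap, temperature and the finite drive amplitude remain candidates. We do not locate the phase boundary or prove the threshold $K=2$. Nor do we bound the spectral weight at threshold from below, or prove that the amplitude-modulation matrix element is nonzero there. Those weights are the natural next step towards a quantitative theory of the measured spectra.

## Methods

### Two copies of the gas.

We adapt the duplicated variables of Ginibre and Lebowitz [10,11]. Doubling has recently also been applied to the quantum XY model and to the Gutzwiller functional [12,13].

Each $N$-particle sector of Eq. (1) has a unique, strictly positive ground state $\Omega_N$. Take two independent copies, with fields $\psi_1,\psi_2$ and Hamiltonian $\mathcal H=H_1+H_2$, and set

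$$\psi_1=(a+ib)/\sqrt2,\qquad\psi_2=(a-ib)/\sqrt2 .$$

The one-body energy has the same form in $a,b$ as in $\psi_1,\psi_2$. The interaction energy of a state $\Psi$ is

$$c\int dx\left(\|\psi_1^2\Psi\|^2+\|\psi_2^2\Psi\|^2\right)=c\int dx\left(\tfrac12\|(a^2-b^2)\Psi\|^2+2\|ab\Psi\|^2\right). \tag{8}$$

Write $\Psi$ as a symmetric function of positions and colours $a,b$. Call it *positive* if all its components are nonnegative.

Replacing every component by its modulus does not raise the kinetic energy and leaves the potential energy unchanged. It does not raise Eq. (8) either, because $\big||z|-|z'|\big|\le|z-z'|$. This is the step that requires contact repulsion. By the Beurling-Deny criterion [14], a real, closed, semibounded quadratic form with this property generates a positivity-preserving semigroup. Hence $e^{-\tau\mathcal H}$ maps positive states to positive states. So do $\int a^\dagger b$ and the operators $a(f),b(f),a^\dagger(f),b^\dagger(f)$ with $f\ge0$.

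Exchange of the copies acts as $(-1)^{N_b}$, where $N_b$ counts the $b$ particles. Fix a strictly positive one-particle function $u$ and put $\mathsf A=a^\dagger(u)$, $\mathsf B=b^\dagger(u)$. Then

$$\mathsf A^2+\mathsf B^2=2\psi_1^\dagger(u)\psi_2^\dagger(u),\qquad \mathsf A\mathsf B=\tfrac i2\left[\psi_1^\dagger(u)^2-\psi_2^\dagger(u)^2\right].$$

### Lower bound on the excitation gap.

We identify ground states by their overlaps, in the manner of Lieb and Mattis [15]. Among states of $2N$ particles with odd $N_b$, one of lowest energy can be chosen positive. It has nonzero overlap with

$$\mathsf A\mathsf B(\mathsf A^2+\mathsf B^2)^{N-1}|0\rangle,$$

which is strictly positive for every odd colouring. In this vector the two copies contain $(N+1,N-1)$ or $(N-1,N+1)$ particles. These numbers are conserved, so the lowest odd energy is at least $E_{N+1}+E_{N-1}$.

If $\Omega'$ is a first excited $N$-particle state, then $\Omega_N\otimes\Omega'-\Omega'\otimes\Omega_N$ is odd and has energy $2E_N+\omega$. Therefore $\Delta_N\le\omega$.

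For even $N_b$, the vector $(\mathsf A^2+\mathsf B^2)^N|0\rangle$ shows in the same way that the lowest energy is at least $2E_N$. The state $\Omega_{N+1}\otimes\Omega_{N-1}+\Omega_{N-1}\otimes\Omega_{N+1}$ is even, so $\Delta_N\ge0$. This proves Eq. (3). The argument is unchanged in a confining potential or on a graph.

### Particle-hole propagator.

Apply $e^{-\tau\mathcal H}$ to $(\mathsf A^2+\mathsf B^2)^N|0\rangle$, normalize, and let $\tau\to\infty$. This shows that $\Omega_N\otimes\Omega_N$ is positive. Inserting one more factor $\mathsf A$ or $\mathsf B$ shows that

$$\Xi_a=\frac{|+\rangle+|-\rangle}{\sqrt2},\qquad\Xi_b=i\,\frac{|+\rangle-|-\rangle}{\sqrt2}$$

are positive, where $|+\rangle=\Omega_{N+1}\otimes\Omega_N$ and $|-\rangle=\Omega_N\otimes\Omega_{N+1}$.

Define $\varphi_N(x)=\langle\Omega_N|\psi(x)|\Omega_{N+1}\rangle$, which is positive and has period one, and let $Z_N=\int\varphi_N^2$. We have

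$$a^\dagger b=-\tfrac i2\left(\psi_1^\dagger\psi_1-\psi_2^\dagger\psi_2-\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1\right).$$

It follows that $\langle\Xi_b|\int a^\dagger b\,|\Xi_a\rangle=(Z_N-1)/2$. Positivity gives

$$Z_N\ge1. \tag{9}$$

From now on write $\Omega=\Omega_N$ and $T=e^{-\tau(H-E_N)}$. For normalized $f,h\ge0$, let $O=\psi^\dagger(f)\psi(h)$ and

$$F=\langle O\Omega|T|O\Omega\rangle,\quad G_+=\langle\psi^\dagger(f)\Omega|T|\psi^\dagger(f)\Omega\rangle,\quad G_-=\langle\psi(h)\Omega|T|\psi(h)\Omega\rangle.$$

With $O_{ij}=\psi_i^\dagger(f)\psi_j(h)$, the two operators

$$\tfrac12\left[(O_{11}+O_{22})\pm(O_{12}+O_{21})\right]$$

are $a^\dagger(f)a(h)$ and $b^\dagger(f)b(h)$. Apply each to $\Omega\otimes\Omega$. The matrix element of $T\otimes T$ between the two resulting positive states is nonnegative. Cross terms vanish by number conservation, and the element equals $\tfrac12(F+\langle O\rangle^2-G_+G_-)$. Hence, for all $\tau\ge0$,

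$$F+\langle O\rangle^2\ge G_+G_-. \tag{10}$$

### Matching upper bound.

Let $N=pL$ and $\ell=\lfloor L/4\rfloor\ge L/8$. Choose $f$ proportional to $\varphi_N$ on the arc $[L/8,L/8+\ell]$ and zero elsewhere. Choose $h$ proportional to $\varphi_{N-1}$ on the mirror image of that arc. By periodicity and Eq. (9),

$$|\langle\Omega_{N+1}|\psi^\dagger(f)|\Omega\rangle|^2=\ell Z_N/L\ge1/8,$$

and likewise for the hole. Keeping only these contributions to $G_\pm$ gives

$$G_+G_-\ge e^{-\tau\Delta_N}/64. \tag{11}$$

We next show that $\langle O\rangle$ is small, using the concentration argument of Refs. [16,17]. Let $\theta$ be an odd function on the ring with $\theta=1/2$ on $[L/8,3L/8]$ and $|\theta'|\le4/L$. The observable $Q=\sum_j\theta(x_j)$ satisfies

$$\langle Q\rangle=0,\qquad QO=O(Q+1),\qquad|\nabla Q|^2\le\kappa^2:=16p/L.$$

For any real symmetric Lipschitz function $\Phi$, the definition of the gap gives

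$$\omega\left(\langle\Phi^2\rangle-\langle\Phi\rangle^2\right)\le\langle\Phi\Omega|H-E_N|\Phi\Omega\rangle=\langle|\nabla\Phi|^2\rangle.$$

Take $\Phi=e^{tQ/2}$ and write $\Lambda(t)=\langle e^{tQ}\rangle$. Then

$$\left(1-\frac{t^2\kappa^2}{4\omega}\right)\Lambda(t)\le\Lambda(t/2)^2.$$

Set $\alpha=\sqrt\omega/(2\kappa)=\tfrac18\sqrt{\omega L/p}$. Iterating, and using $\Lambda(t/2^k)^{2^k}\to1$, we obtain

$$\Lambda(\pm2\alpha)\le\prod_{k\ge0}\left(1-4^{-k-1}\right)^{-2^k}\le e^{2/3}<2.$$

Since $\|O\|\le N$ on the $N$-particle space,

$$\|e^{-\alpha Q}O\Omega\|^2\le2N^2e^{-2\alpha},\qquad\langle O\rangle^2\le4N^2e^{-2\alpha}. \tag{12}$$

*Even sector.* Let $\Pi$ be the average over the $2L$ lattice translations and reflections. In the original position representation, $O\Omega$ is nonnegative and $T$ preserves nonnegativity. Every term of $\langle O\Omega|T\Pi|O\Omega\rangle$ is therefore nonnegative, and

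$$\frac F{2L}\le\langle O\Omega|T\Pi|O\Omega\rangle\le\langle O\rangle^2+N^2e^{-\tau\omega_\mathrm{e}}.$$

At $\tau=\alpha/\omega_\mathrm{e}$, Eq. (12) gives

$$F+\langle O\rangle^2\le(10L+4)N^2e^{-\alpha}\le11N^3e^{-\alpha}.$$

*Odd sector.* Let $R$ be the reflection $x\to-x$ and $F_R=\langle O\Omega|TR|O\Omega\rangle$. Projection with $(1-R)/2$ gives

$$F\le F_R+2N^2e^{-\tau\omega_\mathrm{o}}.$$

The real part of $e^{\alpha Q}(H-E_N)e^{-\alpha Q}$ is $H-E_N-\alpha^2|\nabla Q|^2$, which is at least $-\omega/4$. Hence $\|e^{\alpha Q}Te^{-\alpha Q}\|\le e^{\tau\omega/4}$, a Davies estimate [18]. Because $RQ=-QR$,

$$F_R\le e^{\tau\omega/4}\|e^{-\alpha Q}O\Omega\|^2\le2N^2e^{\tau\omega/4-2\alpha}.$$

At $\tau=\alpha/\omega_\mathrm{o}\le\alpha/\omega$, we find $F+\langle O\rangle^2\le8N^2e^{-\alpha}\le11N^3e^{-\alpha}$.

In both sectors, Eqs. (10) and (11) now yield

$$\alpha\left(1-\Delta_N/\omega'\right)\le\ln(704N^3)\le3\ln(9N).$$

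This is the upper bound in Eq. (4) for $\omega_\mathrm{e}$ and $\omega_\mathrm{o}$. The case $\omega'=\omega$ follows from $\omega\le\omega_\mathrm{e}$. The lower bound is Eq. (3).

### Thermodynamic limit.

We use the standard fact that $E_N/L$ converges to a convex function $e(n)$ as $N/L\to n$ [19].

If $M$ is not a multiple of $L$, consider the twisted state $\exp(2\pi i\sum_jx_j/L)\,\Omega_M$ [20]. It has nonzero quasimomentum and is therefore orthogonal to $\Omega_M$. Its excess energy is $4\pi^2M/L^2$. Equation (3) then gives

$$0\le\Delta_M\le4\pi^2M/L^2.$$

For $N=pL$ and $1\le m\le L$, summation of second differences gives

$$\frac{E_{N+m}+E_{N-m}-2E_N}{m}=\sum_{|j|<m}\left(1-\frac{|j|}m\right)\Delta_{N+j}.$$

The right-hand side lies between $\Delta_N$ and $\Delta_N+4\pi^2pm/L$. Take $m=\lfloor\delta L\rfloor$ with $0<\delta\le1$, and define $S(\delta)=[e(p+\delta)+e(p-\delta)-2e(p)]/\delta$. Then

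$$\limsup_L\Delta_{pL}\le S(\delta)\le\liminf_L\Delta_{pL}+4\pi^2p\delta.$$

Letting $\delta\to0$ proves $\Delta_{pL}\to\Delta$, and consequently

$$\Delta\le S(\delta)\le\Delta+4\pi^2p\delta. \tag{13}$$

Equation (4) implies $\sqrt\omega\le\sqrt{\Delta_N}+24\ln(9N)\sqrt{p/L}$. Together with Eq. (3), this proves Eq. (5), including the case $\Delta=0$. If $\Delta>0$, the right-hand side of Eq. (4) tends to zero, so $\omega_\mathrm{e}$ and $\omega_\mathrm{o}$ have the same limit.

For the experimental lattice and $c<c'$, the variational principle gives $e_c\le e_{c'}\le(c'/c)e_c$. Raising $V$ by $w$ raises $e(n)$ by an amount in $[0,nw]$. Thus $S(\delta)$ is continuous in $(c,V)$, and by Eq. (13) so is its uniform limit $\Delta$. The change of $\Delta$ under $V\to V+w$ is at most $2pw/\delta+4\pi^2p\delta$. Choosing $\delta=\sqrt{w/(2\pi^2)}$ proves Eq. (6).

### Coupling to the density.

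We fold a single ring, as Messager and Miracle-Solé did for spin systems [21]. For $0<x<L/2$ set $\psi_1(x)=\psi(x)$ and $\psi_2(x)=\psi(-x)$.

Since $v$ is even, $H$ takes the two-copy form above. At both ends, $a$ obeys Neumann and $b$ obeys Dirichlet conditions. Taking moduli respects the Dirichlet condition, and $R=(-1)^{N_b}$. Both $\Omega$ and a lowest odd state $\Theta$ can therefore be chosen positive in the colour representation.

Both are in fact strictly positive for all colourings of their respective parity. Within a region of fixed particle ordering, each component solves a scalar Schrödinger equation. By the strong maximum principle it is either strictly positive there or identically zero. Suppose it is zero, and consider a face where two neighbouring particles meet.

- If their colours differ, the wavefunction is continuous and the jump of its normal derivative is proportional to its value. Both value and derivative then vanish on the other side of the face.
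- If their colours agree, Eq. (8) makes the normal derivatives of $\Psi_{aa}$ and $\Psi_{bb}$ proportional to $\pm c(\Psi_{aa}-\Psi_{bb})$. The component with both colours flipped then has zero value and zero derivative on the face.

In either case Hopf's boundary lemma forces the adjacent component to vanish. Exchanging neighbours and flipping equal pairs connects all ordered colourings of a given parity. The whole state would therefore vanish, a contradiction.

Let $D$ count the particles in $(0,L/2)$. Green's formula gives

$$\omega_\mathrm{o}\langle\Theta|D|\Omega\rangle=N\int dY\left[\bar\Theta\,\partial_1\Omega-\Omega\,\partial_1\bar\Theta\right]_{x_1=0}^{L/2}=-\frac{iN}2\sum_{\text{ends}}\int dY\left(\Theta_a\,\partial_\nu\Omega_b+\Omega_a\,\partial_\nu\Theta_b\right).$$

Here $Y$ denotes the coordinates of the other particles, including their colours in the last expression. The subscripts give the colour of particle 1, and $\partial_\nu$ is the inward derivative.

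Every term in the last integral is nonnegative. By Hopf's lemma, $\Omega_a$ and $\partial_\nu\Theta_b$ are strictly positive at generic points of the ends whenever $Y$ contains an even number of $b$ particles. Hence $\langle\Theta|D|\Omega\rangle\ne0$.

### Bragg bound.

We combine Eq. (3) with a standard sum-rule argument [22]. Let $k=2\pi/L$ and $X=\sum_j\sin kx_j$. The energy-weighted sum rule for $X$ is $m_1=\langle|\nabla X|^2\rangle=k^2N/2$. To second order, the perturbation $\eta X$ therefore lowers the ground-state energy by at most $\eta^2m_1/\omega^2$.

For a trial state, transport $\Omega$ unitarily for time $s$ along the vector field $k\cos kx$. This changes $\langle X\rangle$ by $sm_1+o(s)$ and the energy by $s^2\beta+o(s^2)$, where

$$\beta=\tfrac14k^2\sum_j\langle v''(x_j)\rangle+O(k^4N).$$

The first term is the second variation of the potential energy, evaluated using the periodicity of the density. The remainder comes from the kinetic and contact energies, which are of order $N$ and depend only on derivatives of the flow.

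Optimizing over $s$ lowers the energy by $\eta^2m_1^2/(4\beta)$. Comparison with the bound above gives

$$\omega^2\le\frac{4\beta}{m_1}=\frac2N\sum_j\langle v''(x_j)\rangle+O(L^{-2}).$$

With $v''=2\pi^2V\cos2\pi x$ and Eq. (5), this proves Eq. (7).
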